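\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\ord}{ord}
\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\C{\mathbf{C}}
\def\Qbar{\overline{\Q}}
\def\wK{\widetilde{K}}
\def\cO{\mathcal{O}}
\def\fm{\mathfrak{m}}
\def\fa{\mathfrak{a}}
\def\sN{\mathscr{N}}
\def\cyc{\mathrm{cyc}}
\def\lra{\longrightarrow}

\begin{document}
\title{On Greenberg's Generalized Conjecture for CM Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

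\begin{abstract}
We prove Greenberg's pseudo-nullity conjecture for a CM field $K$ and an odd prime $p$ not dividing its class number, whenever exactly one $p$-adic prime of the maximal real subfield $F$ fails to split in $K$. When all of these primes split and $[K:\Q]\ge 8$, we need in addition only one unit that is not a $p$-th power, up to roots of unity, at one prime above $p$. When none of them splits and $p$ is unramified in $F$, we deduce the conjecture from Greenberg's conjecture for $F$. The proofs move a hypothetical zero of the characteristic ideal through characters of finite order until a lower bound for the rank of a $p$-adic regulator rules it out.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $K$ be a CM field of degree $2d$, with maximal totally real subfield $F$, complex conjugation $c$ and class number $h_K$. Let $p$ be an odd prime. All number fields are taken inside $\Qbar$, which we embed in $\C_p$. We call a prime $v$ of $F$, and also the primes of $K$ above it, \emph{split} or \emph{non-split} according to the behavior of $v$ in $K/F$.

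Let $\wK$ be the compositum of all $\Z_p$-extensions of $K$, and put
\[ G=\Gal(\wK/K), \qquad \Lambda=\Z_p[\![G]\!]. \]
The group $G$ is a free $\Z_p$-module of rank at least $d+1$. For an algebraic extension $L$ of $\Q$, let $X(L)$ be the Galois group of its maximal unramified abelian pro-$p$ extension. Let $X'(L)$ be the quotient of $X(L)$ by the decomposition groups of the primes above $p$. The $\Lambda$-module $X(\wK)$ is finitely generated and torsion \cite{gr73}. Recall that such a module is \emph{pseudo-null} if its support contains no prime of height one. The following is the CM case of \cite[Conjecture 3.5]{gr01}.

\begin{conjecture}[Greenberg] \label{c:ggc}
The $\Lambda$-module $X(\wK)$ is pseudo-null.
\end{conjecture}

Its counterpart for the totally real field $F$ is the older conjecture \cite{gr76} that $X(F_\cyc)$ is finite, where $F_\cyc$ is the cyclotomic $\Z_p$-extension.

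Minardi \cite{min} proved Conjecture~\ref{c:ggc} for imaginary quadratic fields with $p\nmid h_K$. There are criteria for quartic fields due to Itoh \cite{itoh} and Takahashi \cite{tak}, and for $\Q(\mu_p)$ due to McCallum \cite{mc} and Sharifi \cite{sh}. Assim and Boughadi \cite{ab} gave cohomological criteria. The result closest to ours is a theorem of Fujii \cite{fujii}: the conjecture holds if $p$ splits completely in $K$, $p\nmid h_K$ and $X(F_\cyc)=0$. Given the first two conditions, the third says that the Fermat quotients of the units of $F$ at the primes above $p$ form a matrix of the largest possible rank, $d-1$, modulo $p$.

We show that for $d\ge4$ one non-zero entry of this matrix is enough. If exactly one prime is non-split, no condition on units is needed at all.

\begin{theorem} \label{t:main}
Suppose that $p\nmid h_K$. Then Conjecture~\ref{c:ggc} holds in each of the following cases.
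\begin{enumerate}
\item Exactly one prime of $F$ above $p$ is non-split.
\item All primes of $F$ above $p$ are split, $d\ge 4$, and the following condition holds.
\begin{itemize}
\item[\rm (W)] There are a prime $w\mid p$ of $K$ and an element $\alpha\in K^*$, which is a unit at all primes other than $\bar w$, such that $\alpha$ is not a root of unity times a $p$-th power in $K_w$.
\end{itemize}
\end{enumerate}
\end{theorem}

Case (1) places no restriction on the degree of $K$ or on the number of primes above $p$. For instance, if the normal closure of $K$ has the largest possible Galois group $(\Z/2\Z)^d\rtimes S_d$, then it applies to a set of primes $p$ of positive density having $2d-1$ prime factors in $K$.

In (W) one may take for $\alpha$ a unit of $F$. For example, suppose that $d\ge4$ and $\sqrt5\in K$, that $p\nmid h_K$ is unramified in $K$, and that all primes above $p$ are split. Taking $\alpha=(1+\sqrt5)/2$, we find that Conjecture~\ref{c:ggc} holds unless $\alpha^{p^2-1}\equiv1 \pmod{p^2}$, that is, unless $p$ is a Wall--Sun--Sun prime.

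If $K/\Q$ is Galois, then the primes above $p$ are either all split or all non-split. Our second theorem concerns the latter situation, for an arbitrary CM field.

\begin{theorem} \label{t:inert}
Suppose that all primes of $F$ above $p$ are non-split, and that each has a single extension to $K_\cyc$. If $X'(K_\cyc)$ is finite, then Conjecture~\ref{c:ggc} holds.

In particular, if all primes above $p$ are non-split, $p$ is unramified in $F$ and $p\nmid h_K/h_F$, then Greenberg's conjecture for $F$ implies Conjecture~\ref{c:ggc} for $K$.
\end{theorem}

With no hypothesis on class numbers or units, we obtain the conjecture locally at the trivial character.

\begin{theorem} \label{t:local}
Suppose that exactly one prime of $F$ above $p$ is non-split, or that all are split and $d\ge4$. Then the characteristic ideal of $X(\wK)$ is not contained in the augmentation ideal of $\Lambda$.
\end{theorem}

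None of the proofs uses the conjectures of Leopoldt or Gross--Kuz'min, or the algebraic independence of $p$-adic logarithms. We do not prove Conjecture~\ref{c:ggc} in full. In particular, we say nothing about primes $p$ above which $F$ has a split prime together with two or more non-split ones.

Here is an outline of the proof of Theorem~\ref{t:main}. It suffices to show that a certain element $f\in\Lambda$ is a unit. As in \cite{min} and \cite{fujii}, we begin with a $\Z_p$-extension on which the class groups are under control. There $f$ can vanish only at characters of finite order that are trivial on some decomposition groups above $p$. Near such a character the Iwasawa module is governed by a regulator of the kind introduced by Gross \cite{gross}. This regulator is in general too large for the theorems of Brumer, Waldschmidt and Roy to determine its rank.

We therefore restrict to a $\Z_p^2$-extension ramified at only two primes of $F$. At the other primes the logarithm is then replaced by the valuation, and only a block of size at most three remains to be controlled. The same substitution is used by Dasgupta and Spie\ss\ \cite{ds} to isolate the principal minors of Gross's matrix. The cost is that each unramified prime contributes a divisor, on which its Frobenius element acts trivially and on which $f$ might vanish. But such a divisor contains characters of finite order that are trivial on fewer decomposition groups, so we can argue by descent.

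\section{The Regulator}

\subsection{Anticyclotomic extensions}

Let $S$ be the set of primes of $K$ above $p$, and let $D_w\subset G$ be the decomposition group of $w\in S$. The letter $v$ always denotes a prime of $F$ above $p$. Put $H=\Hom_{\mathrm{cont}}(G,\Q_p)$. For $\xi\in H$ and $w\in S$ we write
\[ \xi_w=\xi\circ\rec_w\colon K_w^*\lra\Q_p, \qquad C_w=\{\xi\in H:\xi_w=0\}. \]
For a subspace $P\subset H$, let $G_P$ be the quotient of $G$ by the common kernel of the elements of $P$. A non-zero $\xi\in H$ cuts out a $\Z_p$-extension $K_\xi/K$, whose group we call $G_\xi$.

Let $\Sigma_w$ be the set of embeddings $K\to\Qbar$ inducing $w$. We extend them by continuity to $K_w$, and we normalize $\log_p$ by $\log_p p=0$. The cyclotomic extension is cut out by the element $\kappa\in H$ with
\[ \kappa_w=\sum_{\sigma\in\Sigma_w}\log_p\circ\,\sigma. \]

Class field theory identifies $H$ with the space of continuous homomorphisms $\prod_{w\in S}\cO_w^*\to\Q_p$ that vanish on $\cO_K^*$. Since $K$ is a CM field, this vanishing is automatic for a homomorphism on which $c$ acts by $-1$. Hence
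\[ H^-=\bigoplus_{v\mid p}H_v, \]
where $H_v$ consists of the elements of $H^-$ unramified outside $v$. The space $H_v\otimes\C_p$ is spanned by the elements $e_\sigma$, for $\sigma\in\Sigma_w$ and $w\mid v$, which are given on $\prod_{w\in S}\cO_w^*$ by
\[ e_\sigma=\log_p\circ\,\sigma-\log_p\circ\,\sigma c. \]
If $w$ is non-split, this formula gives $(e_\sigma)_w$ on all of $K_w^*$, because both sides vanish at $p$.

We say that a \emph{generic} element of a finite-dimensional $\Q_p$-vector space $W$ has a given property if the property holds on the intersection of $W$ with a non-empty Zariski open subset of $W\otimes\C_p$. Any finite number of generic conditions are satisfied on a $p$-adically dense subset of $W$. To see that an open condition on $H_v$ is generic, it suffices to check it for one $e_\sigma$.

\begin{lemma} \label{l:frob}
Let $w\in S$ and suppose that $w\nmid v$. If $w$ is non-split, then $H_v\subset C_w$. If $w$ is split, then a generic element of $H_v$ does not lie in $C_w$.
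\end{lemma}

\begin{proof}
Let $\pi$ generate a positive power of $w$, and let $\xi\in H_v$. As $\xi_w$ is unramified, it vanishes if and only if $\xi_w(\pi)=0$. The reciprocity law gives
\begin{equation} \label{e:recip}
\xi_w(\pi)=-\sum_{w'\mid v}\xi_{w'}(\pi).
\end{equation}
For $\xi=e_\sigma$ the right side is $-\log_p\sigma(\pi/\bar\pi)$. The number $\sigma(\pi/\bar\pi)$ is a $p$-adic unit, and it is a root of unity exactly when $w=\bar w$.
\end{proof}

From now on, a \emph{character} is a character of $G$ of finite order. It is \emph{anticyclotomic} if $\psi^c=\psi^{-1}$. We write $K_\psi$ for the field cut out by $\psi$, and we put
\[ T(\psi)=\{w\in S:\psi(D_w)=1\}. \]

On local units, any $\xi\in H\otimes\C_p$ has a unique expression $\sum_\sigma a_\sigma\log_p\circ\,\sigma$. Let $N$ be the normal closure of $K$, and view $\sigma\mapsto a_\sigma$ as a function on $\Gal(N/\Q)$. We call $\xi$ \emph{primitive} if the stabilizer of this function under right translation is exactly $\Gal(N/K)$. This is an open condition. Each $e_\sigma$ satisfies it, since its coefficient function takes the value $1$ on exactly one coset.

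\begin{lemma} \label{l:large}
Let $\psi$ be a character and let $0\ne\xi\in H$. For every character $\phi$ of $G_\xi$ of sufficiently large order we have
\[ T(\psi\phi)=\{w\in T(\psi):\xi\in C_w\}. \]
If $\xi$ is primitive, then $\Ind_K^{\Q}\phi$ is irreducible for every $\phi$ of sufficiently large order.
\end{lemma}

\begin{proof}
Scale $\xi$ so that $\xi(G)=\Z_p$, and write $\phi=\zeta^\xi$ for a root of unity $\zeta$. If $\xi\in C_w$, then $\psi\phi=\psi$ on $D_w$. Otherwise the order of $\phi|_{D_w}$ tends to infinity with that of $\zeta$. This proves the first claim.

The restriction of $\xi$ to $\Gal(\Qbar/N)$ is obtained by composing with the norm, so its coefficients are given by the function on $\Gal(N/\Q)$ considered above. If $\xi$ is primitive, this restriction therefore has $2d$ distinct conjugates under $\Gal(\Qbar/\Q)$. The same then holds for $\phi$ when $\zeta$ has large order. Thus the restriction of $\Ind_K^\Q\phi$ to $\Gal(\Qbar/N)$ is a sum of distinct characters that are permuted transitively, and $\Ind_K^\Q\phi$ is irreducible.
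\end{proof}

\subsection{Linearization}

Let $G_S$ be the Galois group of the maximal extension of $K$ unramified outside $S$. We let $g\in G_S$ act on a $\Lambda$-module through the image of $g^{-1}$ in $G$. Define
\[ Y=H^2(G_S,\Lambda(1))=\varprojlim_L H^2(\cO_L[1/p],\Z_p(1)), \]
where $L$ runs over the finite extensions of $K$ in $\wK$. This is a finitely generated $\Lambda$-module. We use two standard facts about it (see \cite[\S8.3]{nsw} and \cite[Chapters 8 and 9]{nek}). First, $G_S$ has $p$-cohomological dimension at most two, so there is a functorial isomorphism
\begin{equation} \label{e:base}
Y\otimes_\Lambda M\cong H^2(G_S,M(1))
\end{equation}
for every finitely generated $\Lambda$-module $M$. Second, let $K\subset L\subset\wK$, let $\Delta=\Gal(L/K)$ have decomposition groups $\Delta_w$, and put $Y_L=Y\otimes_\Lambda\Z_p[\![\Delta]\!]$. Then the local invariants give an exact sequence
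\begin{equation} \label{e:seq}
0\lra X'(L)\lra Y_L\lra\bigoplus_{w\in S}\Z_p[\![\Delta/\Delta_w]\!]\lra\Z_p\lra0.
\end{equation}

Let $f\in\Lambda$ be a greatest common divisor of the Fitting ideal of $Y$, and write
\[ \Fitt(Y)=fJ \]
with $J$ an ideal of $\Lambda$. A prime of height one lies in the support of $Y$ if and only if it contains $f$. The kernel of $X(\wK)\to X'(\wK)$ is a quotient of $\bigoplus_w\Z_p[\![G/D_w]\!]$, and $\Z_p$ is pseudo-null. Hence (\ref{e:seq}) shows that
\begin{equation} \label{e:reduce}
\text{every prime of height one in the support of $X(\wK)$ contains $f$.}
\end{equation}
In particular, Conjecture~\ref{c:ggc} holds if $f$ is a unit.

Fix a character $\psi$. Let $R$ be the completed symmetric algebra of $G\otimes\C_p$, that is, the ring of formal functions at the origin of $H\otimes\C_p$. Let $\fm$ be its maximal ideal. Taylor expansion at $\psi$ is the homomorphism
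\[ \Lambda\lra R,\qquad g\longmapsto\psi(g)\exp(g). \]
Let $I_w\subset R$ be the ideal generated by the linear forms in $D_w\otimes\C_p$. It is the ideal of the subspace $C_w$.

For a subspace $P\subset H$, let $R_P$ be the quotient of $R$ obtained by restricting functions to $P\otimes\C_p$. We say that $f$ \emph{vanishes along} $(\psi,P)$ if its image in $R_P$ is zero. Equivalently, $f$ is killed by the homomorphism $\Lambda\to\Z_p[\psi][\![G_P]\!]$ sending $g$ to $\psi(g)g$. This property is unchanged when $\psi$ is multiplied by a character $\phi$ of $G_P$, and it implies that $f(\psi\phi)=0$ for all such $\phi$.

Consider the space of $p$-units
\[ V_\psi=\{u\in\cO_{K_\psi}[1/p]^*\otimes\Qbar: gu=\psi(g)u\text{ for all }g\in G\}. \]
Each $w\in T(\psi)$ splits completely in $K_\psi$. A choice of place of $\Qbar$ above $w$, which we also use in (\ref{e:seq}), thus gives an embedding $K_\psi\subset K_w$. Through it we evaluate $\ord_w$ and the homomorphisms $\xi_w$ on $V_\psi$. For $u\in V_\psi$, let $r_w(u)\in D_w\otimes\C_p$ be the linear form $\xi\mapsto\xi_w(u)$. Finally, put
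\begin{equation} \label{e:T}
T=\begin{cases}T(\psi)&\text{if }\psi\ne1,\\ S-\{w_0\}&\text{if }\psi=1,\end{cases}
\end{equation}
where $w_0\in S$ may be chosen freely.

The map $u\mapsto(r_w(u))_{w\in T}$ is Gross's regulator, taken for all $\Z_p$-extensions at once. Its relation to Iwasawa modules is classical for a single $\Z_p$-extension (see \cite{js}, \cite{mak}). We need the following version in several variables.

\begin{prop} \label{p:lin}
There is an isomorphism $Y\otimes_\Lambda R\cong R^T/\sN$, where $\sN\subset\bigoplus_{w\in T}I_w$. The linear terms of the elements of $\sN$ form the $\C_p$-span of the vectors $(r_w(u))_{w\in T}$ for $u\in V_\psi$. In particular, $f(\psi)\ne0$ if $T$ is empty.
\end{prop}

\begin{proof}
Write $Y_R=Y\otimes_\Lambda R$. The local invariants give a map
\begin{equation} \label{e:inv}
Y_R\lra\bigoplus_{w\in T}R/I_w.
\end{equation}
Apply (\ref{e:seq}) to $L=K_\psi$. Since $X'(K_\psi)$ is finite, the map (\ref{e:inv}) is an isomorphism modulo $\fm$. By Nakayama's Lemma it is surjective, and any preimages of the standard generators of its target generate $Y_R$. Let $\sN$ be the module of relations among these preimages. Clearly $\sN\subset\bigoplus_w I_w$.

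The image of $\sN$ in $\C_p^T\otimes\fm/\fm^2$ is the kernel of the multiplication map
\[ (Y_R/\fm Y_R)\otimes\fm/\fm^2\lra Y_R/\fm^2Y_R. \]
The sequence $0\to\fm/\fm^2\to R/\fm^2\to R/\fm\to0$ is defined over a finite extension of $\Q_p$. We take its cohomology over that field and then extend scalars. By (\ref{e:base}), applied to stable lattices, the kernel above is the image of the connecting map
\[ H^1(G_S,(R/\fm)(1))\lra H^2(G_S,(R/\fm)(1))\otimes\fm/\fm^2. \]
Kummer theory identifies the source with $V_\psi\otimes_{\Qbar}\C_p$. Up to sign, the connecting map is cup product with the tautological homomorphism $G_S\to G\otimes\C_p=\fm/\fm^2$. By local class field theory, the invariant at $w$ of the cup product of this homomorphism with $u$ is $r_w(u)$.
\end{proof}

Let $P\subset H$ be a plane, and put $P_w=\{\xi_w:\xi\in P\}$. We say that $P$ is \emph{regular} for $\psi$ if $P_w\neq0$ for all $w\in T$ and the evaluation map
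\[ \bigoplus_{w\in T}P_w\otimes\C_p\lra\Hom_{\Qbar}(V_\psi,\C_p) \]
is injective.

\begin{remark} \label{r:minor}
Injectivity can be tested at the ramified primes alone. The forms $\ord_w$ for $w\in T$ are independent on $V_\psi$. Let $U_\psi$ be their common kernel. For $\psi\ne1$ it is the $\psi$-part of the units of $K_\psi$ and has dimension $d$. For $\psi=1$ it is spanned by the $w_0$-units of $K$. Choose a basis of $P_w|_{\cO_w^*}$ for each $w\in T$, and suppose that the resulting forms are independent on $U_\psi$. Then any element of the kernel of the evaluation map is a combination of the $\ord_w$, and so is zero.
\end{remark}

\begin{prop} \label{p:move}
Suppose that $f(\psi)=0$ and that the plane $P$ is regular for $\psi$. Then there are $w\in T$ and a non-zero $\xi\in P\cap C_w$ such that $f(\psi\phi)=0$ for every character $\phi$ of $G_\xi$.
\end{prop}

\begin{proof}
The ideal $I_wR_P$ is generated by a space of linear forms dual to $P_w\otimes\C_p$. By regularity and Proposition~\ref{p:lin}, the image of $\sN$ in $\bigoplus_{w\in T}I_wR_P$ generates this module modulo $\fm$, and hence equals it. Therefore
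\[ Y\otimes_\Lambda R_P\cong\bigoplus_{w\in T}R_P/I_wR_P,\qquad fJR_P=\prod_{w\in T}I_wR_P\ne0. \]
So the image of $f$ in the factorial ring $R_P$ is neither zero nor a unit. A prime of height one containing it must contain one of the non-zero prime ideals $I_wR_P$, and is then equal to that ideal. For this $w$, the intersection $P\cap C_w$ is a line and $f$ vanishes along $(\psi,P\cap C_w)$.
\end{proof}

\subsection{Rank estimates}

We quote three results from transcendence theory. A convenient summary is given in \cite[\S\S1--2]{mak}.

\begin{theorem} \label{t:trans}
\begin{enumerate}
\item {\rm (Brumer \cite{br})} The kernel of the $\Qbar$-linear map $\log_p\colon\Qbar^*\otimes\Qbar\to\C_p$ is the line spanned by $p$.
\item {\rm (Roy \cite{roy})} Let $A$ be an $r\times n$ matrix with entries in the image of this map. If $xAy\ne0$ for all non-zero $x\in\Qbar^r$ and $y\in\Qbar^n$, then $A$ has rank at least $rn/(r+n)$.
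\item {\rm (Waldschmidt \cite{wal})} The forms $\log_p\circ\,\sigma$ on $\cO_K^*$ span a $\C_p$-vector space of dimension at least $(d-1)/2$.
\end{enumerate}
\end{theorem}

\begin{prop} \label{p:rank}
Let $\psi$ be a non-trivial character.
\begin{enumerate}
\item Suppose that $d\ge3$, that $\psi$ is anticyclotomic, and that $v=w\bar w$ is a split prime with $w,\bar w\in T(\psi)$. For generic $\xi\in H_v$, the forms $\xi_w$ and $\xi_{\bar w}$ are independent on $U_\psi$.
\item Suppose that $\Ind_K^\Q\psi$ is irreducible, and that $T(\psi)$ is a proper subset of $S$ consisting of non-split primes. Choose a generic family $(\xi^w)_{w\in T(\psi)}$, with $\xi^w\in H_v$ for the prime $v$ below $w$, and put $\lambda_w=(\xi^w)_w$. Then for every non-empty $B\subset T(\psi)$, the forms $\kappa_w,\lambda_w$ on $V_\psi$ with $w\in B$ span a space of dimension at least $\#B+1$.
\end{enumerate}
\end{prop}

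\begin{proof}
Both conditions are open, so we may replace $\xi$ and the $\xi^w$ by elements $e_\sigma$. Let $M$ be a finite Galois extension of $\Q$ containing $K_\psi$.

(1) Up to sign, the two forms are $u\mapsto\log_p(g_iu)$ for elements $g_1,g_2\in\Gal(M/\Q)$ such that $g=g_1^{-1}g_2$ restricts to $c$ on $K$. Let $0\ne u\in U_\psi$. Then $u$ and $gu$ are eigenvectors for $\Gal(M/K)$ with the characters $\psi$ and $\psi^c=\psi^{-1}$. These characters differ because $p$ is odd. Hence $g_1u$ and $g_2u$ are independent in $\cO_M^*\otimes\Qbar$, and by Brumer's theorem their logarithms are independent over $\Qbar$. Roy's theorem therefore applies to the $2\times d$ matrix of the two forms. Its rank is at least $2d/(2+d)>1$.

(2) Let $W=\Ind_K^\Q\psi$. An element $u\in V_\psi$ defines an equivariant map
\[ \theta_u\colon W\lra M^*\otimes\Qbar,\qquad g\otimes1\longmapsto gu. \]
Each of our $2\#B$ forms is $u\mapsto\log_p\theta_u(x)$ for a vector $x\in W$. In a suitable basis $(b_\sigma)$ of $W$, indexed by the embeddings of $K$, these vectors are $\sum_{\sigma\in\Sigma_w}b_\sigma$ and $b_\sigma-b_{\sigma c}$ for one $\sigma\in\Sigma_w$. They are linearly independent.

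Since $W$ is irreducible of dimension at least two, $\theta_u$ is injective for $u\neq0$ and its image does not contain $p$. By Brumer's theorem, $\log_p\theta_u(x)\ne0$ whenever $u$ and $x$ are non-zero. So Roy's theorem applies with
\[ r=2\#B,\qquad n=\dim V_\psi=d+\#T(\psi). \]
Our hypothesis on $T(\psi)$ gives $\#T(\psi)<d$. Hence $n>r$, and the rank exceeds $r/2$.
\end{proof}

\section{Pseudo-nullity}

\subsection{Zeros of finite order}

In view of (\ref{e:reduce}), the next statement implies Theorem~\ref{t:local}.

\begin{theorem} \label{t:origin}
Suppose that exactly one prime of $F$ above $p$ is non-split, or that all are split and $d\ge4$. Then $f$ does not vanish at the trivial character.
\end{theorem}

The proof moves a zero at the trivial character to a non-trivial one, so we treat non-trivial characters first. Here $K$ may be any CM field.

\begin{prop} \label{p:descent}
Let $\psi$ be an anticyclotomic character such that $T(\psi)$ is a proper subset of $S$ consisting of split primes. Then $f(\psi)\ne0$.
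\end{prop}

\begin{proof}
Take a counterexample for which $T=T(\psi)$ is minimal. Then $\psi\ne1$, and $T$ is non-empty by Proposition~\ref{p:lin}. The set $T$ is stable under $c$. So we can choose a prime $v=w\bar w$ with $w,\bar w\in T$, and a prime $v_0$ lying below no element of $T$. By Lemma~\ref{l:frob} there is an $\eta\in H_{v_0}$ such that $\eta_{w'}$ is unramified and non-zero for every $w'\in T$.

Assume first that $d\ge3$. Let $P$ be spanned by $\eta$ and a generic element of $H_v$. The only primes of $T$ at which $P$ is ramified are $w$ and $\bar w$. By Remark~\ref{r:minor} and Proposition~\ref{p:rank}(1), the plane $P$ is regular for $\psi$. Moreover $P_w$ contains both a ramified homomorphism and a non-zero unramified one, so $P\cap C_w=0$.

Proposition~\ref{p:move} gives a non-zero $\xi\in P$ with $f(\psi\phi)=0$ for all characters $\phi$ of $G_\xi$. These characters are anticyclotomic, and $\xi\notin C_w$. For $\phi$ of large order, Lemma~\ref{l:large} gives $T(\psi\phi)\subset T-\{w\}$. This contradicts the minimality of $T$.

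It remains to consider $d=2$. Then $T=\{w,\bar w\}$ and $K_w=\Q_p$. Adding a suitable element of $H_v$ to $\kappa$, we obtain $\vartheta\in H$ that is ramified at $w$ and unramified at $\bar w$. Let $P$ be spanned by $\eta$ and $\vartheta$. By Brumer's theorem $\vartheta_w$ is non-zero on $U_\psi$, so $P$ is regular for $\psi$. Again $P\cap C_w=0$. Proposition~\ref{p:move} and Lemma~\ref{l:large} now give a character $\psi'$ with $f(\psi')=0$ and $T(\psi')=\{\bar w\}$.

The plane $P'$ spanned by $\eta$ and $\vartheta^c$ is regular for $\psi'$, once more by Brumer's theorem. But $P'\cap C_{\bar w}=0$, which contradicts Proposition~\ref{p:move}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:origin}]
Suppose that $f(1)=0$. We note that for $d\ge2$ each form $\log_p\circ\,\sigma$ is non-zero on $\cO_K^*$, and that it agrees there with $\log_p\circ\,\sigma c$. For $d\ge4$, two of these forms are independent by Theorem~\ref{t:trans}(3).

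Assume first that $F$ has only one prime $v$ above $p$. If $v$ is non-split, then the set $T$ in (\ref{e:T}) is empty, contradicting Proposition~\ref{p:lin}. If $v=w\bar w$, take $w_0=\bar w$ and let $P$ be spanned by a generic pair of elements of $H_v$. Their components at $w$ are independent on $\cO_K^*$. So $P$ is regular and $P\cap C_w=0$, contradicting Proposition~\ref{p:move}.

Assume now that $F$ has at least two primes above $p$. We choose $w_1,w_2\in S$ above distinct primes $v_1,v_2$ as follows.
\begin{itemize}
\item If there is a non-split prime, we call it $w_1$, and we let $w_2$ be any other prime.
\item If all primes are split, we arrange that $\log_p\circ\,\sigma_1$ and $\log_p\circ\,\sigma_2$ are independent on $\cO_K^*$ for some $\sigma_i\in\Sigma_{w_i}$. This is possible, since otherwise all the forms $\log_p\circ\,\sigma$ would be proportional.
\end{itemize}
Let $(\xi_1,\xi_2)\in H_{v_1}\times H_{v_2}$ be generic, let $P$ be their span, and take $w_0=\bar w_2$. In particular $\xi_2$ is primitive, and by Lemma~\ref{l:frob} neither $\xi_i$ lies in $C_w$ for any split $w$. Hence $P_w\ne0$ for all $w\in S$, and $P\cap C_{w_2}=0$.

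We claim that $P$ is regular for the trivial character. By Remark~\ref{r:minor}, we must show that the forms
\[ (\xi_1)_w\quad(w\mid v_1),\qquad(\xi_2)_{w_2} \]
are independent on the $w_0$-units of $K$. The sum $\sum_{w\mid v_1}(\xi_1)_w$ vanishes on $\cO_K^*$. By (\ref{e:recip}) it does not vanish on a generator of a power of $w_0$. If $v_1$ is non-split, it is therefore enough that $(\xi_2)_{w_2}$ be non-zero on $\cO_K^*$. If $v_1$ is split, it is enough that $(\xi_1)_{w_1}$ and $(\xi_2)_{w_2}$ be independent on $\cO_K^*$. Each condition holds generically by our choice of primes, and the claim follows.

Proposition~\ref{p:move} gives a non-zero $\xi\in P$ such that $f(\phi)=0$ for all characters $\phi$ of $G_\xi$. Take $\phi$ of large order. It is anticyclotomic, and $w_2\notin T(\phi)$. By Proposition~\ref{p:descent}, the set $T(\phi)$ must contain a non-split prime. Thus $w_1$ is non-split and $\xi\in C_{w_1}$, which forces $\xi$ to be a multiple of $\xi_2$. By Lemma~\ref{l:large} we may then assume that $T(\phi)=\{w_1\}$ and that $\Ind_K^\Q\phi$ is irreducible.

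Let $P'$ be spanned by $\kappa$ and a generic element of $H_{v_1}$. By Proposition~\ref{p:rank}(2), this plane is regular for $\phi$ and satisfies $P'\cap C_{w_1}=0$. This contradicts Proposition~\ref{p:move}.
\end{proof}

\subsection{At most one non-split prime}

To deduce Theorem~\ref{t:main}, we need a $\Z_p$-extension on which all zeros of $f$ have finite order. Let $v$ be the non-split prime in case (1) of that theorem. In case (2), let $v$ be the prime below the prime $w$ of condition (W).

\begin{prop} \label{p:line}
Under the hypotheses of Theorem~\ref{t:main}, there is a non-zero $\xi\in H_v$ with the following properties. The primes above $v$ are totally ramified in $K_\xi$, no prime of $S$ splits completely in $K_\xi$, and $X'(K_\xi)=0$.
\end{prop}

\begin{proof}
For any non-zero $\xi\in H_v$, the primes above $v$ have the same inertia group in $G_\xi$, because $c$ acts on $G_\xi$ by inversion. Since $p\nmid h_K$, this inertia group is all of $G_\xi$. By Lemma~\ref{l:frob}, the second property holds for generic $\xi$.

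In case (1) only one prime ramifies in $K_\xi/K$. As $p\nmid h_K$, the class number of every layer is then prime to $p$ by a theorem of Iwasawa \cite[Theorem 10.4]{wash}. Hence $X(K_\xi)=0$.

In case (2), the image of $\alpha$ in the free $\Z_p$-module $\cO_w^*/\mathrm{torsion}$ is not divisible by $p$. So the conditions
\[ \xi_w(\cO_w^*)\subset\Z_p,\qquad\xi_w(\alpha)\in\Z_p^* \]
define a non-empty $p$-adically open subset of $H_v$. We choose a generic $\xi$ in this subset. Then $\rec_w(\alpha)$ topologically generates $G_\xi$.

Let $M$ be the maximal abelian pro-$p$ extension of $K$ such that $M/K_\xi$ is unramified and splits completely above $p$. Since $G_\xi$ is procyclic, $\Gal(M/K_\xi)$ is the module of $G_\xi$-coinvariants of $X'(K_\xi)$. The decomposition groups $A_w$ and $A_{\bar w}$ in $\Gal(M/K)$ map isomorphically onto $G_\xi$. They generate $\Gal(M/K)$, because $M/K$ is unramified outside $v$ and $p\nmid h_K$. The reciprocity law gives
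\[ \rec_w(\alpha)\rec_{\bar w}(\alpha)=1\quad\text{in }\Gal(M/K). \]
The first factor generates $A_w$, so $A_w\subset A_{\bar w}$. It follows that $M=K_\xi$, and Nakayama's Lemma gives $X'(K_\xi)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\xi$ be as in Proposition~\ref{p:line}, and let $\gamma$ be a topological generator of $G_\xi$. By (\ref{e:seq}), the module $Y_{K_\xi}$ is annihilated by $\gamma^{p^n}-1$ for some $n$. Its Fitting ideal, which is the image of $fJ$, therefore contains a power of $\gamma^{p^n}-1$. Hence the image of $f$ in $\Z_p[\![G_\xi]\!]$ divides such a power.

If $f$ were not a unit, then this image would not be a unit, and $f$ would vanish at a character $\psi$ of $G_\xi$ of finite order. Theorem~\ref{t:origin} excludes $\psi=1$. If $\psi\ne1$, then $T(\psi)$ contains no prime above $v$, since these primes are totally ramified. So $T(\psi)$ is a proper subset of $S$ consisting of split primes, and Proposition~\ref{p:descent} excludes $\psi$ as well. Thus $f$ is a unit, and $X(\wK)$ is pseudo-null by (\ref{e:reduce}).
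\end{proof}

\subsection{No split primes}

We assume from now on that all primes above $p$ are non-split, and we identify $S$ with the set of primes of $F$ above $p$. For a proper subset $T\subset S$, put
\[ H^T=\bigoplus_{v\notin T}H_v. \]
By Lemma~\ref{l:frob}, the primes of $T$ split completely in the corresponding extension of $K$. So for $T\ne\emptyset$ the whole Fitting ideal of $Y$ vanishes along $(1,H^T)$, and the anticyclotomic planes used above give no information. We show that this vanishing is entirely due to the factor $J$.

\begin{prop} \label{p:strata}
For every proper subset $T\subset S$, the element $f$ does not vanish along $(1,H^T)$.
\end{prop}

\begin{proof}
We argue by induction on $k=\#T$. Suppose that $f$ vanishes along $(1,H^T)$. Choose a generic $\xi\in H^T$ and a character $\psi$ of $G_\xi$ of large order. By Lemma~\ref{l:large}, we have $T(\psi)=T$ and $\Ind_K^\Q\psi$ is irreducible. Also $f(\psi)=0$. Proposition~\ref{p:lin} shows that $k\ge1$, which settles the case $k=0$.

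For each $w\in T$, the inductive hypothesis says that $f$ does not vanish along $(\psi,H^T\oplus H_w)$. Some homogeneous term of its Taylor expansion on this space is thus a non-zero polynomial. Hence, for generic $\xi^w\in H_w$,
\begin{equation} \label{e:nonvan}
f\text{ does not vanish along }(\psi,H^T\oplus\Q_p\xi^w).
\end{equation}
We choose the $\xi^w$ to satisfy both (\ref{e:nonvan}) and Proposition~\ref{p:rank}(2), and we write $\lambda_w=(\xi^w)_w$. Put
\[ P=H^T\oplus\Q_p\kappa\oplus\bigoplus_{w\in T}\Q_p\xi^w, \]
and let $t$ and $x_w$ be the coordinates corresponding to $\kappa$ and $\xi^w$. We work in the ring $R_P$ attached to $\psi$. There, for $w\in T$, Lemma~\ref{l:frob} gives
\[ I_wR_P=(t,x_w),\qquad r_w(u)=t\,\kappa_w(u)+x_w\lambda_w(u). \]

Let $\fa_w$ be the ideal generated by $t$ and the $x_{w'}$ with $w'\ne w$. By Proposition~\ref{p:lin},
\[ fJR_P\subset\prod_{w'\in T}(t,x_{w'})\subset\fa_w^{k-1}. \]
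By (\ref{e:nonvan}) we have $f\notin\fa_w$. The $\fa_w$-adic order is a valuation on $R_P$, so $JR_P\subset\fa_w^{k-1}$. Consequently every element of $JR_P$ has order at least $k-1$, and its term of degree $k-1$ involves only $t$ and the $x_{w'}$ with $w'\ne w$. As this holds for every $w\in T$, that term is a constant multiple of $t^{k-1}$.

Let $f_1$ be the linear term of $f$ in $R_P$. Since $f(\psi)=0$, the term of degree $k$ of any element of $fJR_P$ lies in $\C_p\cdot f_1t^{k-1}$. For $u_1,\dots,u_k\in V_\psi$, take relations in $\sN$ with linear terms $(r_w(u_j))_w$ and form their determinant. We find that
\begin{equation} \label{e:pencil}
\det\bigl(t\,\kappa_w(u_j)+x_w\lambda_w(u_j)\bigr)_{w,j}\in\C_p\cdot f_1t^{k-1}.
\end{equation}

We expand this determinant by multilinearity in the rows, as is done for the characteristic polynomial in \cite[\S3.1]{ds}. For $B\subset T$, let $\omega_B$ be the exterior product of the forms $\lambda_w$ with $w\in B$ and $\kappa_w$ with $w\in T-B$, taken in the order of the rows. The left side of (\ref{e:pencil}) equals
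\[ \sum_{B\subset T}\omega_B(u_1,\dots,u_k)\;t^{k-\#B}\prod_{w\in B}x_w. \]
The monomials in this sum are distinct. So (\ref{e:pencil}) shows that all the $\omega_B$ are multiples of a single alternating $k$-form on $V_\psi$. Therefore the factors of each non-zero $\omega_B$ span one and the same $k$-dimensional space $\Omega$ of linear forms.

By Rado's theorem \cite{rado}, a finite family of finite sets of vectors has a linearly independent system of representatives provided that, for each $r$, any $r$ of the sets span a space of dimension at least $r$. By Proposition~\ref{p:rank}(2), any $r\ge1$ of the sets $\{\kappa_w,\lambda_w\}$ span a space of dimension at least $r+1$. So Rado's condition still holds when one of these sets is replaced by either of its two elements.

Each $\kappa_w$ and each $\lambda_w$ is thus a factor of some non-zero $\omega_B$, and so lies in $\Omega$. But together they span a space of dimension at least $k+1$. This is a contradiction.
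\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:inert}]
Fix $w_0\in S$, and put $T=S-\{w_0\}$ and $m=\#T$. We work at the trivial character, on the space $P=H^T\oplus\Q_p\kappa$, with $t$ the coordinate corresponding to $\kappa$. Then $I_wR_P=(t)$ for $w\in T$, so $fJR_P\subset(t^m)$ by Proposition~\ref{p:lin}. By Proposition~\ref{p:strata}, $t$ does not divide $f$ in $R_P$. Hence $JR_P\subset(t^m)$.

Let $\gamma$ be a topological generator of $G_\kappa=\Gal(K_\cyc/K)$, and let $f_\cyc$ be the image of $f$ in $\Z_p[\![G_\kappa]\!]$. We have just shown that the image of $J$ in this ring is divisible by $(\gamma-1)^m$. So the Fitting ideal of $Y_{K_\cyc}$ is divisible by $f_\cyc(\gamma-1)^m$.

On the other hand, our hypotheses and (\ref{e:seq}) show that $Y_{K_\cyc}$ is an extension of $\Z_p^m$, with trivial action, by a finite module. The greatest common divisor of its Fitting ideal is therefore $(\gamma-1)^m$. It follows that $f_\cyc$, and hence $f$, is a unit. This proves the first assertion.

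Now suppose that $p$ is unramified in $F$ and that $p\nmid h_K/h_F$. Then the primes of $S$ are totally ramified in $K_\cyc$. Let $M$ be the maximal abelian pro-$p$ extension of $K$ that is unramified over $K_\cyc$. The inertia groups in $\Gal(M/K)$ are stable under $c$ and inject into $G_\kappa$, so $c$ acts trivially on them. Hence $\Gal(M/K)^-$ is a quotient of the minus part of the $p$-class group of $K$, and is trivial. By Nakayama's Lemma $X(K_\cyc)^-=0$, so $X(K_\cyc)\cong X(F_\cyc)$. If this group is finite, then the first assertion applies.
\end{proof}

\end{document}
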